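# A one-step proof of exponential ergodicity for switched semiflows with place-dependent jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czapla, Horbacz and Wojewódka proved that the post-jump chain of a piecewise-deterministic Markov process with switching semiflows and place-dependent jumps is exponentially ergodic in the Fortet–Mourier distance. We give a short, self-contained proof under the same hypotheses, with an explicit rate. It couples a single step of the chain and applies the inequality $e^s\ge 1+s+\frac12 s_+^2$, followed by Cauchy–Schwarz. We also give short proofs of their other three main theorems.

## 1. The theorem

### The model

Let $Y$ be a closed subset of a separable Banach space, $I$ a finite set, and $\Theta$ a topological space with a $\sigma$-finite Borel measure $d\theta$. For any $c>0$, give $X=Y\times I$ the complete separable metric
$$\rho_c((y,i),(y',i'))=\|y-y'\|+c\,\mathbf 1_{i\ne i'}.$$

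The model of [1] has the following data:

- a jump rate $\lambda>0$, and semiflows $S_i:[0,\infty)\times Y\to Y$, $i\in I$, continuous in each variable;
- continuous maps $(y,\theta)\mapsto w_\theta(y)\in Y$ and $(y,\theta)\mapsto p(y,\theta)\ge0$, with $\int p(y,\theta)\,d\theta=1$;
- continuous functions $\pi_{ij}:Y\to[0,1]$ with $\sum_j\pi_{ij}=1$;
- a probability measure $\nu^\varepsilon$ on the ball $\{\|h\|<\varepsilon\}$, where $w_\theta(y)+h\in Y$ for all $y,\theta$ and all $h$ in this ball.

One step of the chain from $(y,i)$ goes as follows.

1. Draw $t\sim\mathrm{Exp}(\lambda)$ and $h\sim\nu^\varepsilon$ independently, and put $z=S_i(t,y)$.
2. Draw $\theta$ with density $p(z,\cdot)$, and put $u=w_\theta(z)+h$.
3. Draw $j$ with probability $\pi_{ij}(u)$, and move to $(u,j)$.

Let $P$ be the resulting Markov kernel, called $P_\varepsilon$ in [1]. The maps $S_i,w,p$ are jointly measurable, since they are continuous in $y$ and Borel in the other variable.

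### The hypotheses

These are the hypotheses of [1]. The inequalities are assumed for all $y,y'\in Y$, $i,i'\in I$ and $t\ge0$, with positive constants $L,L_w,L_\pi,L_p,\delta_\pi,\delta_p$.

**(A1)** For some $y^*\in Y$,
$$b_0:=\max_i\,\sup_y\int_0^\infty\lambda e^{-\lambda t}\int_\Theta\|w_\theta(S_i(t,y^*))-y^*\|\,p(S_i(t,y),\theta)\,d\theta\,dt<\infty .$$

**(A2)** For some $\alpha<\lambda$ and some $\mathcal L:Y\to[0,\infty)$ that is bounded on bounded sets,
$$\|S_i(t,y)-S_{i'}(t,y')\|\le Le^{\alpha t}\|y-y'\|+t\,\mathcal L(y')\,\mathbf 1_{i\ne i'}.$$

**(A3)** $\displaystyle\int\|w_\theta(y)-w_\theta(y')\|\,p(y,\theta)\,d\theta\le L_w\|y-y'\|$.

**(A4)** $\displaystyle\sum_j|\pi_{ij}(y)-\pi_{ij}(y')|\le L_\pi\|y-y'\|$ and $\displaystyle\int|p(y,\theta)-p(y',\theta)|\,d\theta\le L_p\|y-y'\|$.

**(A5)** With $\Theta(y,y')=\{\theta:\|w_\theta(y)-w_\theta(y')\|\le L_w\|y-y'\|\}$,
$$\sum_j\pi_{ij}(y)\wedge\pi_{i'j}(y')\ge\delta_\pi,\qquad \int_{\Theta(y,y')}p(y,\theta)\wedge p(y',\theta)\,d\theta\ge\delta_p .$$

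Write $\mu f=\int f\,d\mu$. Let $\mathcal F$ be the set of $1$-Lipschitz functions $f:X\to[-1,1]$. The Fortet–Mourier distance is
$$d_{FM}(\mu,\mu')=\sup_{f\in\mathcal F}|\mu f-\mu'f|.$$
Fix any $i^*\in I$ and put $x^*=(y^*,i^*)$.

**Theorem 1** ([1, Theorem 4.1]). *Assume (A1)–(A5) and $LL_w+\alpha/\lambda<1$. Then $P$ has exactly one invariant probability measure $\mu^*$, and $\mu^*$ has a finite first moment. There are $C<\infty$ and $\beta\in(0,1)$ such that*
$$d_{FM}(\mu P^n,\mu^*)\le C\beta^n\Big(1+\int\rho_c(x^*,x)\,(\mu+\mu^*)(dx)\Big)$$
*for all $n\ge0$ and all probability measures $\mu$ with a finite first moment.*

## 2. Earlier proofs, and what is new

**Earlier proofs.** The proof in [1] verifies the five conditions of a criterion of Kapica and Ślęczka [2], which builds on Hairer's asymptotic coupling [3]. Much of the difficulty lies in that criterion. Its proof constructs a coupled chain on $X^2\times\{0,1\}$, bounds exponential moments of return times, and shows that the coupling has a positive chance of never failing. A renewal argument then gives an exponential moment for the time of the last failure.

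A detailed version of this argument is in [4]. The later papers [5, 6], on state-dependent jump rates and on continuous time, use the same method. I know of no proof of Theorem 1 in the literature that avoids it.

Another general tool is the weak Harris theorem of Hairer, Mattingly and Scheutzow [7, Theorem 4.8]. Cloez and Hairer [8] applied it to switching processes, and [9, 10] give related criteria. This approach requires a distance that the full transition kernel contracts. Hypothesis (A3) controls only the successful part of a coupling, and Kapica and Ślęczka point out this difference after their Theorem 2.1.

**What is new.** We show that one coupled step contracts the bounded distance
$$d((y,i),(y',i'))=1-\mathbf 1_{i=i'}\,e^{-\kappa\|y-y'\|}$$
in mean, for an explicit $\kappa$. The contraction holds for every pair of states, near or far, and is uniform on bounded sets. This is Step 3 below. It comes from a single Taylor inequality, whose constant, linear and quadratic terms are controlled by (A4), (A3) and (A5).

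Consequently the proof needs no coupled trajectories, stopping times, renewal argument or multi-step small sets. It gives explicit $C$ and $\beta$, independent of $c$. We do not claim that the rate is sharp.

**What is borrowed.**

- The drift estimate and the coupling in Steps 1 and 2 are essentially those of [1].
- The square-root weighting in Step 4 is the device of [7].
- Giving distance $1$ to states with different indices follows [8].
- Concave changes of distance are a standard idea; see Eberle and Majka [11].

Everything we need from these sources is proved below. Beyond elementary measure theory, the proof of Theorem 1 uses one textbook fact.

> **Fact** ([12, Theorem 11.3.3 and Corollary 11.5.5]). On the Borel probability measures of a complete separable metric space, $d_{FM}$ is a complete metric, and it metrizes weak convergence.

The bounded-Lipschitz metric used in [12] is within a factor of $2$ of $d_{FM}$.

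## 3. Proof of Theorem 1

Put
$$a=\frac{\lambda LL_w}{\lambda-\alpha},\qquad \gamma=1-a,\qquad b=b_0+\varepsilon,\qquad V(y,i)=\|y-y^*\|.$$
The assumption $LL_w+\alpha/\lambda<1$ says that $a<1$. Note that $a=LL_w\,\mathbb E e^{\alpha t}$ for $t\sim\mathrm{Exp}(\lambda)$.

### Step 1. Drift

In one step from $(y,i)$, put $z^*=S_i(t,y^*)$. Then
$$\|u-y^*\|\le\|w_\theta(z)-w_\theta(z^*)\|+\|w_\theta(z^*)-y^*\|+\varepsilon .$$
By (A3) and (A2), the first term has mean at most $L_w\mathbb E\|z-z^*\|\le a\|y-y^*\|$. By (A1), the second has mean at most $b_0$. Hence
$$PV\le aV+b. \tag{1}$$

### Step 2. Coupling one step

Recall the maximal coupling of two probability densities $g,g'$. Toss a coin with success probability $\int g\wedge g'=1-\frac12\int|g-g'|$. On success, draw one common value with density proportional to $g\wedge g'$. On failure, draw two independent values with densities proportional to $g-g\wedge g'$ and $g'-g\wedge g'$.

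Fix $x=(y,i)$ and $x'=(y',i')$, and make one step from each, using the same $t$ and $h$. Draw $(\theta,\theta')$ by maximal coupling, and then draw $(j,j')$ by maximal coupling. The new states $\hat x=(u,j)$ and $\hat x'=(u',j')$ have laws $P(x,\cdot)$ and $P(x',\cdot)$.

For a function $F$ of two states, write $F$ for $F(x,x')$ and $\hat F$ for $F(\hat x,\hat x')$. In particular, let $r=\|y-y'\|$ and $\hat r=\|u-u'\|$. Let $A$ be the event that both coins succeed, and put
$$\ell=a\Big(\frac{L_p}{L_w}+L_\pi\Big),\qquad \delta=\frac{\delta_p\delta_\pi}{5}<1,\qquad \sigma=\frac{2L_w}{\lambda}\,\mathcal L(y')\,\mathbf 1_{i\ne i'}.$$
We claim that
$$\mathbb E[\hat r;A]\le ar\quad\text{and}\quad\mathbb P(A)\ge1-\ell r\qquad\text{if } i=i', \tag{2}$$
$$\mathbb P\big(A\cap\{\hat r\le ar+\sigma\}\big)\ge\delta\qquad\text{for all } x,x'. \tag{3}$$

Let $A_1\supset A$ be the event that the first coin succeeds. On $A_1$ we have $\hat r=\|w_\theta(z)-w_\theta(z')\|$. Given $t$ and $h$, the law of $\theta$ restricted to $A_1$ has density $p(z,\cdot)\wedge p(z',\cdot)$.

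*Proof of (2).* For $i=i'$, (A2) gives $\mathbb E\|z-z'\|\le ar/L_w$. So (A3) gives $\mathbb E[\hat r;A_1]\le ar$, which implies the first bound. By (A4),
$$\mathbb P(A^c)=\mathbb P(A_1^c)+\mathbb P(A_1\setminus A)\le L_p\,\mathbb E\|z-z'\|+L_\pi\,\mathbb E[\hat r;A_1]\le\ell r.$$

*Proof of (3).* Let $T=[0,1/\lambda]$ if $\alpha\ge0$, and $T=[1/\lambda,2/\lambda]$ if $\alpha<0$. Then $\mathbb P(t\in T)\ge e^{-1}-e^{-2}>1/5$. For $t\in T$ we have $e^{\alpha t}\le e^{\alpha/\lambda}\le\lambda/(\lambda-\alpha)$, so (A2) gives
$$L_w\|z-z'\|\le ar+\sigma .$$
By (A5), given $t$ and $h$, the event $A_1\cap\{\hat r\le L_w\|z-z'\|\}$ has probability at least $\delta_p$. Given all earlier draws, the second coin succeeds with probability at least $\delta_\pi$. Multiplying the three bounds gives (3).

### Step 3. A bounded distance that contracts

Define
$$\kappa=\frac{2\ell}{\delta\gamma^2},\qquad d(x,x')=1-\mathbf 1_{i=i'}\,e^{-\kappa r}.$$
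We claim that, for all $x,x'$,
$$\mathbb E\hat d\le\Big(1-\frac{\gamma\delta}{2}\,e^{-\kappa(r+\sigma)}\Big)\,d. \tag{4}$$

Since $j=j'$ on $A$, we have
$$\mathbb E\hat d\le1-\mathbb E[e^{-\kappa\hat r};A].$$
If $i\ne i'$, then $d=1$, and (4) follows at once from (3).

If $i=i'$, then $\sigma=0$. Use $e^s\ge1+s+\frac12s_+^2$, where $s_+=\max(s,0)$, at $s=\kappa(r-\hat r)$. On the event in (3) we have $s\ge\kappa\gamma r$. So (2) and (3) give
$$
\begin{aligned}
\mathbb E\big[e^{\kappa(r-\hat r)};A\big]
&\ge(1+\kappa r)(1-\ell r)-\kappa ar+\tfrac12\delta(\kappa\gamma r)^2\\
&=1+(\kappa\gamma-\ell)r\\
&\ge1+\tfrac12\gamma\kappa r .
\end{aligned}
$$
The terms in $r^2$ cancel by the choice of $\kappa$, and the last line uses $\ell=\frac12\delta\gamma^2\kappa\le\frac12\gamma\kappa$. Multiplying by $e^{-\kappa r}$ yields
$$\mathbb E\hat d\le d-\tfrac12\gamma\,\kappa r\,e^{-\kappa r}.$$
Since $\kappa r\ge d$, this proves (4).

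### Step 4. Making the contraction uniform

Put $U(x,x')=V(x)+V(x')$ and
$$R=\frac{4b}{\gamma},\qquad M=\sup_{\|y-y^*\|\le R}\mathcal L(y),\qquad \eta=\frac{\gamma\delta}{2}\,e^{-\kappa(R+2L_wM/\lambda)}.$$
By (4), $\mathbb E\hat d\le d$ always. Since $r\le U$, (4) also gives $\mathbb E\hat d\le(1-\eta)d$ when $U\le R$.

Define the weight $\Lambda=1+\frac{\eta}{4b}U$. By (1),
$$\mathbb E\hat\Lambda\le\Lambda+\eta\Big(\frac12-\frac UR\Big).$$

- If $U\le R$, then $\mathbb E\hat\Lambda\le(1+\eta/2)\Lambda$, and $(1-\eta)(1+\eta/2)\le1-\eta/2$.
- If $U>R$, then $\Lambda\le1+U/R\le2U/R$, because $\eta\le\gamma$. Hence $\mathbb E\hat\Lambda\le\Lambda-\eta U/(2R)\le(1-\eta/4)\Lambda$.

In both cases $\mathbb E\hat d\cdot\mathbb E\hat\Lambda\le(1-\eta/4)\,d\Lambda$. By Cauchy–Schwarz, the function $D=\sqrt{d\Lambda}$ satisfies
$$\mathbb E\hat D\le\beta D\quad\text{for all }x,x',\qquad\text{where }\beta=\sqrt{1-\eta/4}. \tag{5}$$

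### Step 5. Conclusion

Let $f\in\mathcal F$ and $C_0=2+1/\kappa$. We have
$$\min(2,r)\le C_0\,\frac{\kappa r}{1+\kappa r}\le C_0(1-e^{-\kappa r}).$$
Also $d=1$ when $i\ne i'$, and $d\le1\le\Lambda$ always. Therefore $|f(x)-f(x')|\le C_0d\le C_0D$ for all $x,x'$.

For bounded Borel $g$, we have $Pg(x)-Pg(x')=\mathbb E[g(\hat x)-g(\hat x')]$. So (5) and induction give
$$|P^nf(x)-P^nf(x')|\le C_0\beta^nD(x,x'). \tag{6}$$
In particular, $Pf$ is continuous. Now integrate (6) against $\mu\otimes\mu'$ and use $D\le\Lambda$. With $C=C_0(1+\frac{\eta}{4b})$, any two probability measures satisfy
$$d_{FM}(\mu P^n,\mu'P^n)\le C\beta^n(1+\mu V+\mu'V). \tag{7}$$

*Existence.* Let $\mu_n=P^n(x^*,\cdot)$. By (1) and (7), $d_{FM}(\mu_n,\mu_{n+1})\le C\beta^n(1+b)$. By the Fact, $\mu_n$ converges weakly to a probability measure $\mu^*$. For $f\in\mathcal F$, continuity of $Pf$ gives
$$\mu^*Pf=\lim_n\mu_{n+1}f=\mu^*f,$$
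so $\mu^*$ is invariant.

*First moment and rate.* By (1), $\mu_nV\le b/\gamma$ for all $n$. Hence $\mu^*(V\wedge k)\le b/\gamma$ for all $k$, and so $\mu^*V\le b/\gamma$. Since $V\le\rho_c(x^*,\cdot)\le V+c$, the measure $\mu^*$ has a finite first moment, and (7) with $\mu'=\mu^*$ gives the stated bound.

*Uniqueness.* Applied to point masses, that bound gives $P^nf(x)\to\mu^*f$ for all $x\in X$ and $f\in\mathcal F$. If $\mu$ is any invariant probability measure, bounded convergence gives $\mu f=\mu P^nf\to\mu^*f$. Thus $\mu=\mu^*$. ∎

## 4. The other main theorems of [1]

Theorem 1 is now proved. For completeness we treat Theorems 4.3, 4.4 and 4.7 of [1], by classical arguments. Two extra assumptions made there for continuous time, that the measure $d\theta$ is finite and that $\mathcal L$ is bounded, are not needed.

Let $\Phi_t$ be the deterministic kernel $(y,i)\mapsto(S_i(t,y),i)$. Let $W$ be the jump kernel, which takes $(z,i)$ to $(u,j)$ as in Section 1. Put
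$$G=\int_0^\infty\lambda e^{-\lambda s}\Phi_s\,ds,$$
so that $P=GW$.

The continuous-time process $\bar X_t$ follows the semiflows and jumps according to $W$ at the times $\tau_1<\tau_2<\cdots$ of a Poisson process of rate $\lambda$. Let $\bar P_t$ be its semigroup. With $\tau_0=0$, the chain $X_n=\bar X_{\tau_n}$ has kernel $P$.

### Correspondence of invariant measures

The next theorem does not use (A1)–(A5). It is proved in [1] through weak infinitesimal generators. A version with state-dependent jump rates is in [13].

**Theorem 2** ([1, Theorem 4.4]). *The maps $\mu\mapsto\mu G$ and $\nu\mapsto\nu W$ are mutually inverse bijections between the invariant probability measures of $P$ and those of $(\bar P_t)$.*

*Proof.* With probability $e^{-\lambda t}$ there is no jump before time $t$. Otherwise the last jump occurs at time $t-s$, where $s$ has sub-probability density $\lambda e^{-\lambda s}$ on $(0,t)$. Given $s$, the earlier jump times form a Poisson process on $[0,t-s)$. Therefore
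$$\bar P_t=e^{-\lambda t}\Phi_t+\int_0^t\lambda e^{-\lambda s}\,\bar P_{t-s}W\Phi_s\,ds. \tag{8}$$

We claim that $\nu$ is invariant for $(\bar P_t)$ if and only if $\nu=\nu WG$. If $\nu$ is invariant, (8) gives
$$\nu=e^{-\lambda t}\nu\Phi_t+\int_0^t\lambda e^{-\lambda s}\,\nu W\Phi_s\,ds, \tag{9}$$
and letting $t\to\infty$ yields $\nu=\nu WG$.

Conversely, if $\nu=\nu WG$, splitting the integral that defines $G$ at $t$ gives (9). By (8) and (9), the signed measures $m_t=\nu\bar P_t-\nu$ satisfy
$$m_t=\int_0^t\lambda e^{-\lambda s}\,m_{t-s}W\Phi_s\,ds.$$
Thus, for every $t_0$,
$$\sup_{t\le t_0}\|m_t\|_{TV}\le(1-e^{-\lambda t_0})\sup_{t\le t_0}\|m_t\|_{TV}.$$
The supremum is finite, so $m_t=0$ for all $t$. This proves the claim.

Finally, if $\mu=\mu GW$, then $\nu=\mu G$ satisfies $\nu W=\mu$ and $\nu WG=\nu$. If $\nu=\nu WG$, then $\mu=\nu W$ satisfies $\mu G=\nu$ and $\mu GW=\mu$. ∎

### Laws of large numbers

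**Theorem 3** ([1, Theorems 4.3 and 4.7]). *Under the hypotheses of Theorem 1, $\nu^*=\mu^*G$ is the unique invariant probability measure of $(\bar P_t)$. For every starting point $x$ and every bounded Lipschitz $f$, almost surely,*
$$\frac1n\sum_{k<n}f(X_k)\to\mu^*f\qquad\text{and}\qquad\frac1t\int_0^tf(\bar X_s)\,ds\to\nu^*f.$$

*Proof.* The first assertion follows from Theorems 1 and 2. For the limits we use Rajchman's classical argument, in this form:

> (∗) If $|\mathbb E\zeta_j\zeta_k|\le B\beta^{|k-j|}$ for all $j,k$, then $\Sigma_n=\sum_{k<n}\zeta_k$ satisfies $\Sigma_n/n\to0$ almost surely.

To prove (∗), note that $\mathbb E(\Sigma_n-\Sigma_{n'})^2\le B'|n-n'|$ with $B'=2B/(1-\beta)$. So the $m$-th term of the series
$$\sum_{m\ge1}\frac1{m^4}\Big(\Sigma_{m^2}^2+\sum_{m^2<n<(m+1)^2}(\Sigma_n-\Sigma_{m^2})^2\Big)$$
has mean at most $5B'/m^2$. The series therefore converges almost surely, and its terms tend to zero. This gives (∗).

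*Discrete time.* By scaling, assume $f\in\mathcal F$, and take $\zeta_k=f(X_k)-\mu^*f$. For $j\le k$, the Markov property and (7) give
$$|\mathbb E\zeta_j\zeta_k|\le2C\beta^{k-j}\big(1+P^jV(x)+\mu^*V\big).$$
By (1), $P^jV(x)\le V(x)+b/\gamma$. So (∗) gives the first limit.

*Continuous time.* The function $Gf$ is bounded and Lipschitz. For states with equal indices this follows from (A2). For different indices it follows from $|Gf|\le\|f\|_\infty$ and $\rho_c\ge c$. Now take
$$\zeta_k=\int_{\tau_k}^{\tau_{k+1}}f(\bar X_s)\,ds-\frac1\lambda\,Gf(X_k).$$
Given the history up to $\tau_k$, the integral has mean
$$\int_0^\infty e^{-\lambda s}\,\Phi_sf(X_k)\,ds=\frac1\lambda\,Gf(X_k).$$
So the $\zeta_k$ are orthogonal. Their second moments are bounded, because $|\zeta_k|\le\|f\|_\infty(\tau_{k+1}-\tau_k+1/\lambda)$. By (∗) and the first limit applied to $Gf$,
$$\frac1n\int_0^{\tau_n}f(\bar X_s)\,ds\to\frac{\mu^*Gf}{\lambda}=\frac{\nu^*f}{\lambda}\qquad\text{almost surely}.$$
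Since $\tau_n/n\to1/\lambda$ almost surely, the second limit holds along $t=\tau_n$. It extends to all $t\to\infty$ because $f$ is bounded and $\tau_{n+1}/\tau_n\to1$. ∎
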